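# Entanglement Transfer at the Kondo Scale: A Sharp Threshold for the Minimal Two-qubit Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine where entanglement is transferred in the minimal model of Debata, Mukherjee and Lal. Two qubits are bound by an antiferromagnetic exchange $\tilde J$, and one of them has an exchange $J_K$ with a metallic bath. Let $D$ be the half-bandwidth, $\rho_0$ the local density of states, $g=\rho_0J_K$ and $x=g\ln(D/\tilde J)$. We prove, in the thermodynamic limit and for a general band, that the ground-state singlet probability of the qubits tends to a step function as $g\to0$. The limit is $1$ for $x<1$ and $1/4$ for $x>1$. The transfer therefore takes place at $\tilde J=D\exp[-(1+o(1))/g]$, rather than at a fixed ratio $J_K/\tilde J$. We also obtain the exact leading loss of singlet weight before the threshold, and a power-law bound on the correlation that survives beyond it. The main tool is a non-perturbative inequality, derived from the algebra of spin currents, which forces the impurity moment to decrease at least at the one-loop rate. The proof uses neither integrability nor an assumed strong-coupling fixed point.

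## 1. Introduction

When an entangled subsystem is coupled to a large environment, its internal entanglement is redistributed. To follow this in a many-body system, one must control the environment on all energy scales at once.

Debata, Mukherjee and Lal [1] proposed a minimal setting for this question, motivated by black hole evaporation. An "interior" qubit $d'$ is coupled to a "boundary" qubit $d$, which is coupled to a Fermi sea. From a renormalisation group equation, they inferred a quantum phase transition at a ratio $J_K/\tilde J$ of order one. On one side the qubits form an exact singlet, and on the other the entanglement has passed to the bath.

The same Hamiltonian describes side-coupled quantum dots, and that literature reaches a different conclusion. Numerical renormalisation group studies find two-stage screening and no transition at positive $\tilde J$ [2,3]. The work closest to ours is that of Ramšak, Mravlje, Žitko and Bonča [4]. They found numerically that the concurrence of the two spins vanishes when their exchange falls to the order of the Kondo temperature (see also [5]). The physical expectation is therefore known, but to our knowledge it has not been proved.

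The obstacle is Kondo screening itself. Perturbative scaling [6] stops when the running coupling becomes large, and Wilson's continuation to strong coupling is numerical [7]. The Bethe ansatz [8,9] solves the single-spin model with a linearised band. Constructive methods have treated a hierarchical version [10], and Ising representations have treated the related spin-boson model [11]. None of these gives a theorem for the Hamiltonian of [1].

Here we prove such a theorem. We use the current algebra familiar from Affleck's approach [12], but to derive an inequality between energy scales. The factor $1-g/2$ between total and local impurity magnetisation [13,14] supplies its initial condition. A matching bound comes from adding energy shells one at a time, in the manner of Pizzo [15], combined with pull-through formulas [16]. The resulting equation for the scattering amplitude is akin to Suhl's [17].

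Section 2 defines the model and Section 3 establishes the threshold. Sections 4 and 5 treat entanglement measures and the entanglement temperature. We conclude in Section 6. The appendices contain the proofs of the estimates.

**Summary of major results:**

- At weak coupling the transfer occurs at $\ln(D/\tilde J)=1/g+O(g^{-5/6})$, for every band that is regular at the Fermi level.
- Before the threshold, the singlet weight lost to the bath is $\frac{3g}{8}\frac{x}{1-x}$ to leading order.
- Beyond it, the correlation between the qubits is bounded by a power of $\tilde J/T_K$. The same argument proves Kondo screening of a single spin.
- The exactly decoupled phase of [1] does not occur at any nonzero coupling.

## 2. The Two-qubit Model and Its Thermodynamic Limit

The Hamiltonian is

$$H=H_B+V+\tilde J\,\mathbf S_{d'}\cdot\mathbf S_d,\qquad V=J_K\,\mathbf S_d\cdot c_0^\dagger\boldsymbol\tau c_0,\qquad J_K,\tilde J>0. \tag{1}$$

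Here $\boldsymbol\tau$ are the spin-$\frac12$ matrices and $c_{0\alpha}=\sum_kv_kc_{k\alpha}$. The operator $H_B\ge0$ is the kinetic energy measured from the Fermi sea $\Omega$, at zero chemical potential. We write $\mathbf S=\mathbf S_d$ and $\boldsymbol\sigma=2\mathbf S_{d'}$.

Consider finite baths with levels $\varepsilon_k\in[-D,D]$ whose measures $\sum_kv_k^2\delta_{\varepsilon_k}$ converge weakly to a probability measure $\rho$. Our only assumption is that $\rho$ has a $C^2$ density near zero, with $\rho_0=\rho(0)>0$. This includes the tight-binding chain used in [1]. Particle-hole symmetry is not needed.

We set $D=1$ in all proofs. Constants $C,c>0$ and $O(\cdot)$ bounds depend only on $\rho$ unless stated otherwise. For operators, $O(\cdot)$ refers to the norm.

Let $p$ be any limit point of the singlet probability $\langle\frac14-\mathbf S_{d'}\cdot\mathbf S_d\rangle$ along a sequence of ground states. Let $E(\tilde J)$ be the ground energy and put $e(\tilde J)=E(0)-E(\tilde J)$. Appendix A shows that $e$ has a limit that depends on the bath only through $\rho$.

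The function $e$ is convex and vanishes at zero. It is nonnegative, as one sees by taking $d'$ maximally mixed. The variational principle gives $e(J')\ge e(\tilde J)+(J'-\tilde J)(p-\frac14)$ for all $J'\ge0$. Hence

$$\frac{e(\tilde J)}{\tilde J}\;\le\;p-\frac14\;\le\;\frac{e(J')}{J'-\tilde J}\qquad(J'>\tilde J). \tag{2}$$

It is therefore enough to estimate $e$ for one convenient sequence of baths, which we fix in Appendix A.

## 3. Entanglement Transfer Across the Kondo Scale

Define $T_K=De^{-1/g}$ and $y=\ln(T_K/\tilde J)$.

**Theorem.** *There are $g_0,c,C>0$ such that the following hold for $0<g<g_0$.*

*(a) If $y\le-3g^{-5/6}$, then $1-p\le g^{5/6}$.*

*(b) If $y\ge g^{-2/3}$, then $0\le p-\frac14\le C(\tilde J/T_K)^{c}$.*

*(c) If $x=g\ln(D/\tilde J)\in(0,1)$ is held fixed as $g\to0$, then*

$$1-p=\frac{3g}{8}\,\frac{x}{1-x}+O_x(g^{5/4}).$$

***The running moment:*** Let $h=H_B+V-E(0)\ge0$ be the Kondo Hamiltonian measured from its ground energy. Let $P_\Lambda$ be the spectral projection of $h$ onto $[0,\Lambda]$. It acts trivially on $d'$. Define $m(\Lambda)$ as the largest eigenvalue of $-P_\Lambda\,\boldsymbol\sigma\cdot\mathbf S\,P_\Lambda$. A free spin has $m=3/2$, and a screened spin has $m=0$.

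The theorem follows from two propositions. Both refer to the bath of Appendix A, with sufficiently small level spacing.

**Proposition 1 (screening).** *There are $s_0>0$ and $r=Cg^{-1/2}\ln(1/g)$ such that, for small $g$:*

*(i) If $\Lambda\le g^2$, $g\le s\le s_0$ and $\ln(1/\Lambda)\ge1/g-1/s+r$, then*

$$m(\Lambda)\le\tfrac32-\tfrac34(s-g)+Cg^2\ln(1/g).$$

*(ii) For every $\Lambda>0$, $m(\Lambda)\le C(\Lambda e^{1/g+r})^c$.*

**Proposition 2 (weak coupling).** *Let $g$ be small, and let $\Lambda=144^{-n}$, $n\ge1$, satisfy $\ln(1/\Lambda)\le1/g-2g^{-5/6}$. Put $1/g_\Lambda=1/g-Cg^{-3/4}-\ln(1/\Lambda)$. There is a state with $\langle h\rangle\le\Lambda$ in which the triplet probability of the two qubits is at most $\frac38(g_\Lambda-g)+Cg^{5/4}$.*

They are proved in Appendices B and C. The idea behind the first is as follows. The spin currents of the bath couple to a dressed moment $\mathbf X$, which at low energy is close to $(1-g/2)\mathbf S$. For antiferromagnetic coupling this is shorter than a spin $\frac12$, so it cannot obey the spin commutation relations by itself. The current algebra turns the mismatch into a lower bound on the moment lost at each scale. That bound, eq. (12), is the scaling law $dg/d\ell=g^2$ in the form of an inequality, and it remains valid at strong coupling.

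***Proof of the Theorem:*** For (a), the ratio $e(\tilde J)/\tilde J$ is nondecreasing, so we may assume $\tilde J\le1$. Choose $\Lambda=144^{-n}\in(g^2\tilde J/144,\,g^2\tilde J]$. Use the state of Proposition 2 as a trial state in the first inequality of (2). This gives

$$1-p\le\tfrac38(g_\Lambda-g)+Cg^{5/4}.$$

Since $g_\Lambda\le g^{5/6}$, part (a) follows. For fixed $x<1$ we have $g_\Lambda=g/(1-x)+O_x(g^{5/4})$, which gives the upper bound on $1-p$ in (c).

For the other bounds, note that a ground state at coupling $J'$ has $\langle h\rangle\le\frac34J'$, because $e(J')\ge0$. Its weight outside $P_\Lambda$ is then at most $J'/\Lambda$, so

$$e(J')/J'\le\tfrac12m(\Lambda)+C\sqrt{J'/\Lambda}. \tag{3}$$

For (b), take $J'=2\tilde J$ and $\Lambda=(\tilde Je^{-1/g-r})^{1/2}$. Equations (2) and (3) and Proposition 1(ii) give $p-\frac14\le Ce^{-c(y-r)}$. Since $y\ge2r$, this proves (b).

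For (c), take $J'=\tilde J/g^2$, $\Lambda=J'/g^4$ and $1/s=1/g-\ln(1/\Lambda)+r$. Proposition 1(i) gives $1-p\ge\frac38(s-g)-Cg^2\ln(1/g)$. Here $s=g/(1-x)+O_x(g^{3/2}\ln(1/g))$, which matches the upper bound. ∎

***A single spin in a local field:*** Replace the inter-qubit term by $-bS^z$. The same argument applies, using eq. (13) and the spin-up member of the doublet in Appendix C. As $g\to0$ at fixed $g\ln(D/b)<1$, we get $\langle S^z\rangle\to\frac12$. For $\ln(T_K/b)\ge g^{-2/3}$, we get $\langle S^z\rangle\le C(b/T_K)^c$. In particular, the Kondo model has no residual moment at any sufficiently small $J_K>0$.

***Absence of a decoupled phase:*** The next bound holds at all couplings, including those used in [1]. Let $n_0$ be the occupation per spin of site $0$ in $\Omega$, and put $W=\tilde J+2D+J_K$. Then

$$1-p\ge\left(\frac{n_0(1-n_0)J_K}{8W}\right)^2. \tag{4}$$

To prove it, let $\Phi$ be the qubit singlet times $\Omega$. The vector $V\Phi$ is orthogonal to $\Phi$ and has squared norm $\mathcal N=\frac38n_0(1-n_0)J_K^2$. Its mean energy exceeds that of $\Phi$ by at most $W$. The trial vector $\Phi-V\Phi/W$ therefore gives $E+\frac34\tilde J\le-\mathcal N/2W$.

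On the other hand, $V$ has no matrix elements within the singlet sector and $\|V\|=\frac34J_K$. Thus $E+\frac34\tilde J\ge\langle V\rangle\ge-\frac32J_K\sqrt{1-p}$. The two bounds give (4).

## 4. Entanglement Properties

Take a rotation-invariant ground state, for example the uniform mixture over the ground space. The reduced state of the qubits is a Werner state [18], with eigenvalue $p$ on the singlet and $(1-p)/3$ on each triplet.

***Entanglement entropy and mutual information:*** We have $S_{EE}(d)=S_{EE}(d')=\ln2$ at every coupling, and

$$S_{EE}(d'd)=f(p):=-p\ln p-(1-p)\ln\frac{1-p}{3},\qquad I_2(d':d)=2\ln2-f(p).$$

Let $B$ denote the bath, together with a purifying system if the ground state is mixed. Purity gives $I_2(d':B)=I_2(d:B)=f(p)$. By the Theorem, the limits as $g\to0$ at fixed $x$ are:

| | $I_2(d':d)$ | $I_2(d':B)=I_2(d:B)$ |
|---|---|---|
| $x<1$ | $2\ln2$ | $0$ |
| $x>1$ | $0$ | $2\ln2$ |

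The transfer is complete. In a rotation-invariant state the interior qubit remains maximally entangled, but with the environment.

***Logarithmic negativity:*** The partial transpose has eigenvalue $(1-2p)/2$ once and $(1+2p)/6$ three times. Hence $E_N=\max(0,\log_22p)$. By convexity of $e$, the probability $p$ is nondecreasing in $\tilde J$. There is therefore a threshold $\tilde J_c$, with $E_N=0$ below it and $E_N>0$ above it. The Theorem gives

$$\left|\ln\frac{D}{\tilde J_c}-\frac1{\rho_0J_K}\right|\le3(\rho_0J_K)^{-5/6}. \tag{5}$$

At the end of a half-filled chain with hopping $t$ we have $\rho_0=1/\pi t$, so $\ln(t/\tilde J_c)\sim\pi t/J_K$. The ratio $J_K/\tilde J$ at the transfer is exponentially large.

***Tripartite mutual information:*** Comparison with $\Phi$ shows that $\langle H_B\rangle\le\|V\|\le Cg$ in any ground state. Apply eq. (9) below with $\omega=g$. In the thermodynamic limit, every normal-ordered monomial on site $0$, multiplied by a qubit operator, then has expectation $O(\sqrt{g\ln(1/g)})$.

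The state of $d'd0$ thus factorises between the qubits and site $0$ as $g\to0$, uniformly in $\tilde J$. Consequently $I_2(d:0)$, $I_2(d':0)$ and $I_3(d':d:0)$ all tend to zero. At weak coupling these local measures, studied in [1], miss the transfer.

## 5. Entanglement Temperature

Ref. [1] defines a temperature as a ratio of changes in energy and mutual information. An exact relation of this kind holds if we use the energy of the subsystem and its information with the whole environment.

The Werner state is the Gibbs state of $\tilde J\,\mathbf S_{d'}\cdot\mathbf S_d$ at the temperature

$$T_{\rm EN}=\frac{\tilde J}{\ln[3p/(1-p)]}.$$

The subsystem energy is $E_{\rm sub}=\tilde J(\frac14-p)$, and $f'(p)=-\tilde J/T_{\rm EN}$. At fixed $\tilde J$, therefore, $dE_{\rm sub}=T_{\rm EN}\,dI_2(d':B)$.

For fixed $x\in(0,1)$, part (c) of the Theorem gives

$$\frac{\tilde J}{T_{\rm EN}}=\ln\frac{8(1-x)}{gx}+o(1).$$

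Beyond the threshold, part (b) gives $T_{\rm EN}/\tilde J\ge c\,(T_K/\tilde J)^c$. On the scale of its own level splitting, the subsystem passes from zero to infinite temperature at $x=1$.

## 6. Conclusion

We have proved that the two-qubit model transfers its entanglement completely to the bath, and located the transfer with the exact leading exponent. The result holds for the full interacting Hamiltonian in the thermodynamic limit. It replaces the critical ratio of [1] at weak coupling, and turns the numerical picture of [4] into a theorem on the logarithmic scale.

Apart from (4), our estimates require small $\rho_0J_K$. The step becomes sharp only as $g\to0$, and we do not claim a singularity at fixed $g$. We have not resolved the interior of the window in (5), where numerics indicate a smooth crossover [4]. The exponent $c$ is not optimised, and we make no statement about real-time scrambling.

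## Appendix A. Choice of the Bath

***Independence of the discretisation:*** Fix a small $\eta>0$. Removing the levels with $|\varepsilon|\le\eta$ from $c_0$ changes $V$ by $O(J_K\sqrt\eta)$ for large baths.

Divide the remaining energies into finitely many bins of width at most $\eta^2$, whose endpoints carry no $\rho$-mass. Move each level to the centre of its bin. This changes $H_B$ by a factor between $1-\eta$ and $1+\eta$. Since ground states have $\langle H_B\rangle\le\|V\|$, it changes $E$ by $O(\eta J_K)$.

After a rotation within each bin, only one level per bin is coupled. The energy is now a continuous function of the bin masses, and these converge. Letting $\eta\to0$ shows that $E$ has a limit determined by $\rho$. A related truncation appears in [19].

***The working bath:*** Choose a smooth function $0\le\chi\le1$ that equals $1$ on some interval $[-\varepsilon_0,\varepsilon_0]$. Take its support inside the region where the density is $C^2$ and positive, so that $\varphi=\chi\sqrt\rho\in C_c^2(\mathbb R)$. The bath has two parts:

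- a *ladder* of levels $\varepsilon\in\Delta(\mathbb Z+\frac12)$, with amplitudes $\sqrt\Delta\,\varphi(\varepsilon)$;
- an *outer band*, which is a finite discretisation of $(1-\chi^2)\rho$ with all levels in $\varepsilon_0\le|\varepsilon|\le1$.

We refine the outer band as $\Delta\to0$, so that the total measure converges to $\rho$. The mass of $[-\omega,\omega]$ is at most $C\omega$ for all $\omega>0$.

Only finitely many levels are coupled. Each $P_\Lambda$ therefore has finite rank, and its range consists of finite combinations of occupation-number states. Throughout, we first fix $g$ and a lowest positive energy scale, and then take $\Delta$ small.

## Appendix B. Screening from the Current Algebra

### B.1 The dressed moment

For $k\in\Delta\mathbb Z$, define the ladder currents $j_k^a=\sum_\varepsilon:\!c^\dagger_{\varepsilon-k}\tau^ac_\varepsilon\!:$. They obey the standard relations [12,20]

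$$j_k^{a\dagger}=j^a_{-k},\qquad[H_B,j_k^a]=-kj_k^a,\qquad[j_k^a,j_l^b]=i\epsilon_{abc}j^c_{k+l}+\frac{k}{2\Delta}\delta_{ab}\delta_{k,-l}. \tag{6}$$

Also $H_B\ge\Delta(j_0^a)^2$, since a net excess of $n$ electrons of one spin costs at least $\Delta n^2/2$.

Let $\mathbf L$ be the total spin of the outer band, and put $Q_k^a=S^a+L^a+j_k^a$. The $Q_k^a$ satisfy the same algebra as the $j_k^a$, and $Q_0^a$ commutes with $h$. Hence

$$[h,Q_k^a]=-k(Q_k^a-X_k^a),\qquad X_k^a=S^a+L^a+R_k^a,\qquad R_k^a=\frac{[V,j_k^a-j_0^a]}{k}. \tag{7}$$

Evaluating the commutator gives

$$R_k^a=-J_KS^b\left(f_k^\dagger\tau^a\tau^bc_0+c_0^\dagger\tau^b\tau^af_{-k}\right),\qquad f_k=\sqrt\Delta\sum_\varepsilon\frac{\varphi(\varepsilon+k)-\varphi(\varepsilon)}{k}\,c_\varepsilon .$$

Define $f_0$ using $\varphi'$, and let $X^a=X_0^a$. This is a Hermitian vector operator. Since $\varphi\in C_c^2$, for $|k|,|l|\le1$ we have

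$$R_k^a=O(g),\qquad R_k^a-R_0^a=O(|k|),\qquad[j_l^b-j_0^b,R_k^a]=O(|l|). \tag{8}$$

**Lemma 1.** *For $\Lambda\le g^2$,*

$$(X^a-S^a)P_\Lambda=O(g),\qquad P_\Lambda\big(X^a-(1-\tfrac g2)S^a\big)P_\Lambda=O(g^2\ln(1/g)).$$

*Proof.* We have $H_BP_\Lambda=O(g)$, because $H_B-h=O(g)$. The number of excitations in the outer band bounds $2|L^a|$ and is at most $H_B/\varepsilon_0$. Together with (8), this gives the first claim.

Let $a$ be the part of $c_0$, $f_0$ or one of their adjoints that annihilates $\Omega$. Split $a$ at $|\varepsilon|=\omega$. Bound the low part by its norm, and the high part by the Cauchy–Schwarz inequality. For a unit vector $\Psi$ and $\omega\le\frac12$, this gives

$$\|a\Psi\|\le C\sqrt\omega+C\sqrt{\langle H_B\rangle\ln(1/\omega)}. \tag{9}$$

A normal-ordered bilinear times a qubit operator has expectation at most $C\max_a\|a\Psi\|$. The operator $V$ is normal ordered because $\operatorname{tr}\tau^a=0$, and $E(0)\le0$.

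Take $\Psi\in\operatorname{Ran}P_\Lambda$ and $\omega=g^2$. Then

$$\langle H_B\rangle\le g^2+Cg\big(g+\sqrt{\langle H_B\rangle\ln(1/g)}\big).$$

Hence $\langle H_B\rangle\le Cg^2\ln(1/g)$ and $\|a\Psi\|\le Cg\ln(1/g)$. Both $L^a$ and the normal-ordered part of $R_0^a$ therefore have expectation $O(g^2\ln(1/g))$.

It remains to compute the Fermi-sea average of $R_0^a$. Using $\operatorname{tr}\tau^a\tau^b=\frac12\delta_{ab}$, it is

$$-J_KS^a\sum_{\varepsilon<0}\Delta\,\varphi\varphi'=-\tfrac g2S^a+O(\Delta).\qquad∎$$

Put $\mathcal X=-\boldsymbol\sigma\cdot\mathbf X$, and let $\mu(\Lambda)$ be the largest eigenvalue of $P_\Lambda\mathcal XP_\Lambda$. Define the running coupling $\delta(\Lambda)$ by

$$\mu(\Lambda)=\tfrac32\big(1-\tfrac12\delta(\Lambda)\big).$$

It can only increase as $\Lambda$ decreases. Polarising $d'$ along $\pm a$ shows that $\|P_\Lambda X^aP_\Lambda\|\le\mu(\Lambda)$. For $\Lambda\le g^2$, Lemma 1 gives

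$$g-Cg^2\ln(1/g)\le\delta\le2,\qquad P_\Lambda\mathcal XP_\Lambda\ge-\tfrac12,\qquad\mu=(1-\tfrac g2)m+O(g^2\ln(1/g)). \tag{10}$$

### B.2 Currents averaged over a window

Fix $\Lambda\le g^2$, $\ell\ge1$ and $0<\theta\le\frac14$. Put

$$k_1=e^{-\ell}\theta\Lambda,\qquad\lambda=\theta^2k_1,\qquad P=P_\lambda.$$

Take weights $\nu_k\propto1/k$ on $k_1\le k\le\theta\Lambda$, with $\sum\nu_k=1$. Define

$$Q^a=\sum_k\nu_kQ_k^a,\qquad G=\sum_k\nu_k\frac{k}{h+k}.$$

Then $0\le G\le1$, $GP=P+O(\theta)$ and $G(1-P_\Lambda)=O(\theta)$.

**Lemma 2.**

*(i) $Q^aP=GX^aP+O(\theta)$.*

*(ii) For $\Lambda'\ge\Lambda$, both $(1-P_{\Lambda'})Q^aP$ and $(1-P_{\Lambda'})Q^{a\dagger}P$ are $O(\theta\Lambda/\Lambda')$.*

*(iii) $[Q^a,S^b]=i\epsilon_{abc}S^c$ and $[Q^a,X^b]=i\epsilon_{abc}X^c+O(\theta)$.*

*(iv) $P[Q^a,Q^{b\dagger}]P=P\big(i\epsilon_{abc}X^c+\delta_{ab}/2\ell\big)P+O(\theta)$.*

*Proof.* For either sign of $k$, eq. (7) gives

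$$(h+k)Q_k^aP=kX_k^aP+Q_k^aPh. \tag{11}$$

For $k\ge k_1$, this implies $\|Q_k^aP\|\le C+\theta^2\|Q_k^aP\|$, so $Q_k^aP=O(1)$. Substituting back and using (8) proves (i).

Multiplying (11) by $1-P_{\Lambda'}$ gives

$$(\Lambda'-|k|-\lambda)\,\|(1-P_{\Lambda'})Q_k^aP\|\le C|k|,$$

which proves (ii). Part (iii) follows from (8) and $[Q_0^a,X^b]=i\epsilon_{abc}X^c$.

For (iv), let $w_q=\sum_k\nu_k\nu_{k-q}$. These weights are even, sum to one, and are at most $2\Delta/k_1$. By (6),

$$[Q^a,Q^{b\dagger}]=i\epsilon_{abc}\sum_qw_qQ_q^c+\delta_{ab}\sum_k\frac{\nu_k^2k}{2\Delta}.$$

The last sum tends to $1/2\ell$ as $\Delta\to0$. The term $w_0Q_0^cP$ is $O(\sqrt\Delta/k_1)$. By (8), it remains to show that $PAP=O(\theta)$, where

$$A=\sum_{q\ne0}w_q(Q_q^c-X_q^c)=\sum_{q\ne0}w_q(j_q^c-R_q^c).$$

Introduce the Hermitian operator

$$Z=i\sum_{q\ne0}\frac{w_q}{q}j_q^c=i\sum_{q\ne0}\frac{w_q}{q}(j_q^c-j_0^c).$$

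Equation (7) gives $i[Z,h]=-A$. Equations (6) and (8) give

$$\|[Z,A]\|\le\sum_q\frac{w_q^2}{2\Delta}+C\le\frac{C}{k_1}.$$

The unitary $e^{isZ}$ displaces finitely many bosonic modes, so it preserves the domain of $h$. Taylor's formula now yields

$$0\le e^{isZ}he^{-isZ}\le h-sA+Cs^2/k_1.$$

Choosing $s=\pm\sqrt{\lambda k_1}$ gives $\|PAP\|\le C\sqrt{\lambda/k_1}=C\theta$. ∎

### B.3 The scaling inequality

**Lemma 3.** *With $\delta=\delta(\Lambda)$ and $\delta'=\delta(\lambda)$,*

$$\delta'\left(1-\tfrac12\delta'\right)\le\sqrt{\big(\ell^{-1}+C\delta'+C\theta\big)(\delta'-\delta)}+\tfrac13(\delta'-\delta)+C\theta. \tag{12}$$

*Proof.* Write $\mu=\mu(\Lambda)$ and $\mu'=\mu(\lambda)$. Choose a unit vector $\Psi\in\operatorname{Ran}P$ with $P\mathcal X\Psi=\mu'\Psi$, and take expectations in $\Psi$. Put

$$\mathcal Q=-\sigma^aQ^a,\qquad\xi=(\mathcal X-\mu')\Psi,\qquad\eta=(\mathcal Q^\dagger-\mu')\Psi,\qquad\zeta=\|P_\Lambda\xi\|.$$

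Repeated indices are summed. We bound $\zeta$ from above, and then from below through the overlap of $\xi$ with $\eta$.

*Step 1.* On $\operatorname{Ran}P_\Lambda$, the operator $Y=P_\Lambda\mathcal XP_\Lambda$ has spectrum in $[-\frac12,\mu]$. In $\Psi$ it has mean $\mu'$ and variance $\zeta^2$. The positivity of $(\mu-Y)(Y+\frac12)$, which is the Bhatia–Davis inequality [21], gives

$$\zeta^2\le(\mu-\mu')(\mu'+\tfrac12)\le\tfrac32(\delta'-\delta).$$

*Step 2.* By Lemma 2(i), $\langle\mathcal Q\rangle=\mu'+O(\theta)$. We use the Pauli identities

$$\sigma^a\sigma^b\,i\epsilon_{abc}X^c=2\mathcal X,\qquad\sigma^a\sigma^b=2\delta_{ab}-\sigma^b\sigma^a.$$

Commuting $Q^a$ to the right with Lemma 2(iii), and then applying (i), gives

$$\langle\mathcal Q\mathcal X\rangle=2\mu'+2\langle X^aGX^a\rangle-\langle\mathcal XG\mathcal X\rangle+O(\theta).$$

By the Cauchy–Schwarz inequality, $\langle\mathcal XG\mathcal X\rangle\le3\langle X^aGX^a\rangle$. Also $\langle\mathcal XG\mathcal X\rangle\le\mu'^2+\zeta^2+C\theta$. Since $\xi\perp\Psi$, we have $\langle\eta,\xi\rangle=\langle\mathcal Q\mathcal X\rangle-\mu'\langle\mathcal Q\rangle$. Therefore

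$$\operatorname{Re}\langle\eta,\xi\rangle\ge2\mu'-\tfrac43\mu'^2-\tfrac13\zeta^2-C\theta=\mu'\delta'-\tfrac13\zeta^2-C\theta.$$

*Step 3.* The same identities and Lemma 2(iv) give

$$\langle\mathcal Q\mathcal Q^\dagger\rangle=2\sum_a\|Q^a\Psi\|^2-\|\mathcal Q\Psi\|^2+2\mu'+\frac{3}{2\ell}+O(\theta).$$

Lemmas 1 and 2(i) give $\|Q^a\Psi\|\le\frac12+Cg+C\theta$. Moreover $\|\mathcal Q\Psi\|^2\ge\mu'^2-C\theta$. Using $g\le2\delta'$, we obtain

$$\|\eta\|^2\le\frac3{2\ell}+2(\tfrac32-\mu')(\mu'+\tfrac12)+C(g+\theta)\le\frac3{2\ell}+C(\delta'+\theta).$$

Finally, Lemma 2(ii) gives $|\langle\eta,\xi\rangle|\le\|\eta\|\zeta+C\theta$. Combining the three steps and dividing by $\frac32$ proves (12). ∎

### B.4 Proof of Proposition 1

***Growth of the coupling:*** Suppose $\delta(\Lambda)\ge s$, where $g/2\le s\le s_0$ and $s_0$ is a small constant. Apply (12) with $\ell=s^{-1/2}$ and $\theta=s^2$.

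Either $\delta'\ge s+s^{3/2}$, or else (12) reads

$$s(1-C\sqrt s)\le\sqrt{\sqrt s\,(1+C\sqrt s)(\delta'-\delta)}.$$

In both cases $\delta'\ge s':=s+s^{3/2}-Cs^2$. Since $1/s-1/s'=s^{-1/2}+O(1)$, this step lowers the scale by

$$\ln(\Lambda/\lambda)=s^{-1/2}+6\ln(1/s)\le1/s-1/s'+C\ln(1/g).$$

Start at $\Lambda=g^2$ with the lower bound in (10). Each step reduces $s^{-1/2}$ by at least $\frac14$, so there are $O(g^{-1/2})$ steps. Stop when a given target $s\in[g,s_0]$ is first passed. The last step overshoots in $1/s$ by $O(g^{-1/2})$.

Summing the steps, we find $\delta(\Lambda)\ge s$ whenever $\Lambda\le g^2$ and $\ln(1/\Lambda)\ge1/g-1/s+r$. The last relation in (10) then proves part (i).

***Passage to strong coupling:*** We now know that $\delta\ge s_0$ below the scale $e^{-1/g-r}$. Starting there, apply (12) $n$ times in succession, with $\ell=1$ and a fixed $\theta$. Since $\delta\le2$, one of these steps has $\delta'-\delta\le2/n$. For that step, (12) gives $\mu'\le C(n^{-1/2}+\theta)$.

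Choose the constants $n$ and $1/\theta$ large. Then $\mu(\Lambda_*)\le1/64$ at some scale $\Lambda_*=C^{-1}e^{-1/g-r}$.

***Decay of the bare spin:*** Let $o(\Lambda)=\|P_\Lambda S^aP_\Lambda\|\le\frac12$, which is independent of $a$. For $\Lambda\le\Lambda_*$, Lemma 2(i) and (iv) give

$$\|Q^aP\|\le\tfrac1{64}+C\theta,\qquad\|Q^{a\dagger}P\|^2\le\|Q^aP\|^2+\tfrac1{2\ell}+C\theta.$$

Fix the constants $\ell$ and $1/\theta$ so large that both norms are at most $\frac1{16}$. By Lemma 2(ii), we can also arrange that the parts of $Q^aP$ and $Q^{a\dagger}P$ above energy $2^{j-1}\Lambda$ have norm at most $2^{-j}/16$ for all $j\ge1$.

Now insert dyadic energy shells between the factors in $iS^z=[Q^x,S^y]$. With $\Gamma=\theta^{-3}e^\ell$, this gives

$$o(\Lambda/\Gamma)\le\tfrac18\sum_{j\ge0}2^{-j}\,o(2^j\Lambda).$$

Choose $c\le\frac12$ by $\Gamma^c=2$. We claim that

$$o(\Lambda)\le(\Lambda/\Lambda_*)^c. \tag{13}$$

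This is trivial for $\Lambda\ge\Lambda_*/\Gamma$. If it holds at all scales from $\Lambda$ upward, the sum above is at most $4(\Lambda/\Lambda_*)^c$, so it also holds at $\Lambda/\Gamma$. Induction proves (13). Since $m\le3o$, part (ii) follows. ∎

## Appendix C. The Weak-coupling Side

Discard the uncoupled levels. Put $\gamma=g^{5/6}$ and $\Lambda_n=144^{-n}$. Let $H_n\ge0$ be the Kondo Hamiltonian of $d$ and the levels with $|\varepsilon|>\Lambda_n$, measured from its ground energy $E_n$. Let $\Pi_n$ be its ground projection.

Write $K_{\alpha\beta}=S^a\tau^a_{\alpha\beta}$, and let $F_{n,\alpha}=J_KK_{\alpha\beta}c_{0\beta}$ with $c_0$ restricted to these levels. The symbol $F^\#$ denotes any component of $F$ or $F^\dagger$.

Put $A_1=1/\rho_0$ and $A_2=8\sqrt{A_1}+2$. We prove the following by induction, for all $n$ with $\ln(1/\Lambda_n)\le1/g-2/\gamma$.

1. The ground space of $H_n$ is a spin doublet with the charge of $\Omega$, and the gap is at least $\Lambda_n/2$.
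2. $\|(H_n+\Lambda_n)^{-1/2}F_n^\#(H_n+\Lambda_n)^{-1/2}\|\le A_2\sqrt{\gamma/\Lambda_n}$.
3. $\|H_n^{-1/2}F_n^\#\Pi_n\|^2\le A_1\gamma$.

Item 3 makes sense because $F_n^\#$ changes the charge, so that $\Pi_nF_n^\#\Pi_n=0$. All three statements are trivial for $n=0$.

### C.1 Adding lower levels

Assume items 1–3 at step $n$. Add any set of levels with $|\varepsilon|\le\Lambda_n$, and let $\psi$ be their contribution to $c_0$. Then $\|\psi\|\le C\sqrt{\Lambda_n}$. The added interaction is

$$U=\psi^\dagger F_n+F_n^\dagger\psi+J_K\psi^\dagger K\psi.$$

Let $H'$ be $H_n$ plus the kinetic energy of the new levels. Since $\psi$ commutes with $H_n$, item 2 gives

$$\pm U\le\kappa(H'+\Lambda_{n+1}),\qquad\kappa=C\sqrt\gamma.$$

Let $\tilde H\ge0$ and $\tilde E$ denote the enlarged Hamiltonian and its ground energy. It follows that

$$|\tilde E-E_n|\le\kappa\Lambda_{n+1},\qquad\tilde H+\Lambda_{n+1}\ge\tfrac12(H_n+\Lambda_{n+1}). \tag{14}$$

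Decompose $F_n^\#$ into blocks with respect to $\Pi_n$, and sandwich it between two factors $(H_n+\Lambda_{n+1})^{-1/2}$. By item 3, each off-diagonal block is at most $\sqrt{A_1\gamma/\Lambda_{n+1}}$. By items 1 and 2, the excited block is at most $3A_2\sqrt{\gamma/\Lambda_n}=\frac14A_2\sqrt{\gamma/\Lambda_{n+1}}$.

For $\tilde F=F_n+J_KK\psi$, eq. (14) therefore gives

$$\|(\tilde H+\Lambda_{n+1})^{-1/2}\tilde F^\#(\tilde H+\Lambda_{n+1})^{-1/2}\|\le\Big(4\sqrt{A_1}+\tfrac12A_2+\frac{Cg}{\sqrt\gamma}\Big)\sqrt{\frac{\gamma}{\Lambda_{n+1}}}\le A_2\sqrt{\frac{\gamma}{\Lambda_{n+1}}}. \tag{15}$$

Now add just the next shell. Equation (15) is then item 2 at step $n+1$. In this case $H'$ has a doublet ground state and a gap of at least $\Lambda_{n+1}$. By the min-max principle, the gap of $H'+tU$ stays above $\Lambda_{n+1}/2$ for $0\le t\le1$. The quantum numbers of the doublet cannot change along this path, which proves item 1.

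It remains to prove item 3. From now on, $H$, $F$, $\Pi$ and $\Lambda$ refer to step $n+1$, and $\mathcal R_\omega=(H+\omega)^{-1}$. Apply (15) starting from each earlier step, and use $\|F^\#\|\le Cg$ for $\omega\ge1$. This gives

$$\|\mathcal R_\omega^{1/2}F^\#\mathcal R_\omega^{1/2}\|\le C\sqrt{\gamma/\omega}\qquad(\omega\ge\Lambda). \tag{16}$$

With the gap, this implies $\|H^{-1/2}F^\#\Pi\|^2\le C\gamma$. We must improve the constant to $A_1$.

### C.2 Counting excitations

Label particles and holes, including their spin, by $i$. Each has an annihilator $a_i$, an energy $\omega_i\in(\Lambda,1]$ and an amplitude $v_i$. Write $N=\sum_ia_i^\dagger a_i$, $\int_i=\sum_iv_i^2$ and $\omega_{ij}=\omega_i+\omega_j$.

We have $[a_i,V]=v_iF_i$, where $F_i$ is one of the $\pm F^\#$. Also $\{a_j,F_i\}=v_jK_{ij}$, where $K_{ij}=O(g)$ acts only on $d$.

For a unit ground vector $\Psi$ and a tuple $I$, put $\Psi_I=\prod_{i\in I}(a_i/v_i)\Psi$. Commuting $H$ through the annihilators gives the pull-through formula

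$$\Big(H+\sum_{i\in I}\omega_i\Big)\Psi_I=\sum_{i\in I}\pm F_i\Psi_{I\setminus i}+\sum_{\{i,j\}\subset I}\pm K_{ij}\Psi_{I\setminus\{i,j\}}. \tag{17}$$

The bound on the bath measure gives

$$\int_j(z+\omega_j)^{-2}\le C/z,\qquad\int_j\omega_j^{-1}\le C\ln(1/\Lambda)\le C/g.$$

In particular, $\int_j\mathcal R_{\omega+\omega_j}^2\le C\mathcal R_\omega$.

*One excitation.* Equations (16) and (17) give

$$\langle N\rangle=\int_i\|\Psi_i\|^2\le C\gamma,\qquad\|(H+\omega_i)^{1/2}\Psi_i\|^2\le C\gamma.$$

*Two excitations.* The vector $\Psi_i$ is charged, so it contains at least one excitation. Hence $\|\Psi_i\|^2\le\int_j\|\Psi_{ij}\|^2$. The three terms in (17) satisfy

$$\int_j\|\mathcal R_{\omega_{ij}}F_j\Psi_i\|^2\le C\max_\#\|\mathcal R_{\omega_i}^{1/2}F^\#\Psi_i\|^2\le\frac{C\gamma^2}{\omega_i},$$

$$\int_j\|\mathcal R_{\omega_{ij}}F_i\Psi_j\|^2\le C\gamma\int_j\Big(\frac{\gamma}{\omega_{ij}^2}+\frac{\|\Psi_j\|^2}{\omega_i}\Big)\le\frac{C\gamma^2}{\omega_i},$$

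$$\int_j\|\mathcal R_{\omega_{ij}}K_{ij}\Psi\|^2\le\frac{Cg^2}{\omega_i}.$$

Thus $\|\Psi_i\|^2\le C\gamma^2/\omega_i$. Every $\omega\in[\Lambda,\varepsilon_0/2]$ is within a factor of two of a particle energy and of a hole energy. For larger $\omega$ we can use $\|F^\#\|\le Cg$. Therefore

$$\|\mathcal R_\omega F^\#\Pi\|^2\le C\gamma^2/\omega\qquad(\omega\ge\Lambda). \tag{18}$$

Inserting the improved bound on $\|\Psi_i\|$ into (17) gives

$$D_{ij}:=\frac{\|(H+\omega_{ij})^{1/2}\Psi_{ij}\|^2}{\omega_{ij}}\le C\Big(\frac{\gamma^2}{\omega_{ij}^2}+\frac{\gamma^3}{\omega_i\omega_j}\Big),\qquad\int_{ij}D_{ij}\le\frac{C\gamma^3}{g^2}.$$

*Three excitations.* In each $F$ term of (17), first sum over the index carried by $F$, and then use (16). This gives

$$\langle N(N-1)(N-2)\rangle=\int_{ijk}\|\Psi_{ijk}\|^2\le C\gamma\int_{ij}D_{ij}+Cg^2\ln(1/\Lambda)\langle N\rangle\le Cg^{4/3}. \tag{19}$$

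It follows that $\langle N(N-1)\rangle\le C\gamma$.

Let $\Pi_\Omega$ be the projection onto $N=0$. Both $\Pi$ and $\Pi_\Omega$ have rank two and $\langle N\rangle\le C\gamma$, so $\|\Pi-\Pi_\Omega\|\le C\sqrt\gamma$.

### C.3 The flow equation

Define matrices whose entries are operators on the doublet:

$$M^+_{\alpha\beta}(\omega)=\Pi F_\beta^\dagger\mathcal R_\omega F_\alpha\Pi,\qquad M^-_{\alpha\beta}(\omega)=\Pi F_\alpha\mathcal R_\omega F_\beta^\dagger\Pi,\qquad M=J_K\Pi K\Pi+M^+-M^-.$$

They are $O(\gamma)$. By (18),

$$\|M^\pm(\omega)-M^\pm(\omega')\|\le C\gamma^2|\ln(\omega/\omega')|. \tag{20}$$

Let $\hat{\mathbf S}$ be the total spin of the doublet, and put $\hat K=\hat{\mathbf S}\cdot\boldsymbol\tau$. Rotation invariance and Hermiticity give

$$\rho_0M(\omega)=\hat g(\omega)\hat K+\hat u(\omega),$$

with $\hat g$ and $\hat u$ real and continuous. The spin of the bath is bounded by $N/2$, so $\Pi K\Pi=\hat K+O(\gamma)$.

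Let $a_{1\alpha}$ annihilate a particle of energy $\omega_1$. Let $b_{2\beta}=c^\dagger_{-\omega_2,\beta}$ annihilate a hole of energy $\omega_2$. With the signs retained, (17) reads

$$a_{1\alpha}\Pi=-v_1\mathcal R_{\omega_1}F_\alpha\Pi,\qquad b_{2\beta}\Pi=v_2\mathcal R_{\omega_2}F_\beta^\dagger\Pi,$$

$$\Pi\,b_{2\beta}a_{1\alpha}\Pi=-\frac{v_1v_2}{\omega_1+\omega_2}T_{\alpha\beta},\qquad T=J_K\Pi K\Pi+M^+(\omega_1)-M^-(\omega_2). \tag{21}$$

Below we replace sums over levels by integrals against $\rho$. The summands are Lipschitz on $[\Lambda,1]$, uniformly in $\Delta$, so the error vanishes as $\Delta\to0$.

Use $\mathcal R_\omega=\int_\omega^\infty\mathcal R_{\omega'}^2\,d\omega'$, eq. (18), and $|\rho(\omega')-\rho_0|\le C\omega'$ for $\omega'<\varepsilon_0$. Energies above $\varepsilon_0$ contribute $O(g^2)$. For $\Lambda\le\omega\le1$ we obtain

$$\rho_0M^+_{\alpha\beta}(\omega)=\sum_{\omega_1>\omega}\Pi a^\dagger_{1\beta}a_{1\alpha}\Pi+O(\gamma^2). \tag{22}$$

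Likewise, $\rho_0M^-_{\alpha\beta}$ equals the corresponding sum of $\Pi b_\alpha^\dagger b_\beta\Pi$, up to $O(\gamma^2)$.

The ground vectors are neutral, so $N$ is even. By (19), the sectors with $N\ge4$ contribute $O(g^{4/3})$ to (22). The sector $N=2$ contains one particle and one hole, and contributes

$$\sum_{\omega_1>\omega}\sum_{\omega_2,\varsigma}\Pi\,a^\dagger_{1\beta}b^\dagger_{2\varsigma}\,\Pi_\Omega\,b_{2\varsigma}a_{1\alpha}\Pi .$$

Replacing $\Pi_\Omega$ by $\Pi$ costs $C\sqrt\gamma\,\langle N(N-1)\rangle=O(g^{5/4})$. We can now insert (21).

By (20), replacing $T$ by $M(\omega_1)$ costs $O(\gamma^3\ln(1/\Lambda))=O(g^{3/2})$. The remaining integral over the hole energy is

$$\int_{\omega_2>\Lambda}\frac{\rho(-d\omega_2)}{(\omega_1+\omega_2)^2}=\frac{\rho_0}{\omega_1}+O\Big(\frac{\Lambda}{\omega_1^2}+\ln\frac2{\omega_1}\Big).$$

Its error term contributes $O(\gamma^2)$. So does the replacement of $\rho(d\omega_1)$ by $\rho_0\,d\omega_1$. The calculation for $M^-$ is the same, with particles and holes exchanged.

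The spin sums for particles and for holes are, respectively,

$$\sum_\varsigma(\hat K_{\beta\varsigma})^\dagger\hat K_{\alpha\varsigma}=\big(\tfrac3{16}+\tfrac12\hat K\big)_{\alpha\beta},\qquad\sum_\varsigma(\hat K_{\varsigma\alpha})^\dagger\hat K_{\varsigma\beta}=\big(\tfrac3{16}-\tfrac12\hat K\big)_{\alpha\beta}.$$

We arrive at

$$\rho_0M^\pm(\omega)=\int_\omega^1\frac{d\omega'}{\omega'}\Big[\tfrac3{16}\hat g^2+\hat u^2+\big(2\hat g\hat u\pm\tfrac12\hat g^2\big)\hat K\Big]+O(g^{5/4}). \tag{23}$$

Subtracting the two equations gives

$$\hat u=O(g^{5/4}),\qquad\hat g(\omega)=g+\int_\omega^1\hat g^2\,\frac{d\omega'}{\omega'}+O(g^{5/4}).$$

Put $\phi(\omega)=g+Cg^{5/4}+\int_\omega^1\hat g^2\,d\omega'/\omega'$. Then $|\hat g|\le\phi$, so $d\phi/d\ln(1/\omega)\le\phi^2$. Integrating gives $\phi(\omega)\le g_\omega$, with $g_\omega$ as in Proposition 2. Hence

$$\int_\Lambda^1\hat g^2\,\frac{d\omega}{\omega}\le g_\Lambda-g\le\gamma. \tag{24}$$

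Since $\|\hat K_{\alpha\alpha}\|=\frac14$, eqs. (23) and (24) give $\rho_0\|M^\pm_{\alpha\alpha}(\Lambda)\|\le(\frac5{16}+o(1))\gamma$. The gap and (18) give $M^\pm(0)-M^\pm(\Lambda)=O(\gamma^2)$. These two bounds prove item 3, and the induction closes.

### C.4 Proof of Proposition 2

Take the spin trace of (22) and of its counterpart for holes. With (23) and (24), this gives

$$\langle N\rangle\le\tfrac34(g_\Lambda-g)+Cg^{5/4}.$$

Couple the doublet to $d'$ in a total singlet, and leave the lower levels in their Fermi sea. Their interaction $U$ has zero expectation in this state. Equation (14), applied with all lower levels added, then gives $\langle h\rangle\le\Lambda$.

In the component with $N=0$, the bath carries no spin, so the two qubits form a singlet. Since $N$ is even, the triplet probability is at most $\frac12\langle N\rangle$. This is the required bound. ∎
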